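\documentclass[10pt]{article}
\usepackage[margin=3.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmapp}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DD}{D[[0,\infty),\mathbb{C}]}
\newcommand{\re}{\operatorname{Re}}

\title{\bf A Short Proof of the Quenched Invariance Principle\\
for Discrete Fourier Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Barrera's quenched invariance principle, for averaged
frequencies, for the discrete Fourier transforms of an ergodic stationary
square-integrable process, including the removal of the random centering for
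regular processes.

We show that the randomness of the frequency is enough: the invariance principle
holds for almost every single trajectory of the process. The quenched theorem
follows by integration. The proof combines a second moment computation in the
style of Salem and Zygmund with Birkhoff's theorem and the Carleson--Hunt
inequality, and it uses no martingale central limit theorem. We also show that
Barrera's theorem implies Carleson's.
\end{abstract}

\noindent\textit{MSC2020 subject classification:} 60F17, 60G10, 60G42, 42A20, 42A61.

\section{Introduction}

Peligrad and Wu \cite{PW} proved that the discrete Fourier transforms of a regular
ergodic stationary process in $L^2$ are asymptotically normal at almost every
frequency, and that they satisfy an invariance principle when the frequency is
drawn uniformly at random. Their central limit theorem was given a simpler proof by
Cohen and Conze \cite{CC} and a quenched version by Barrera and Peligrad \cite{BP}.
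The quenched version of their invariance principle is the main theorem of Barrera
(\cite{Bar}, Theorem~2; see also \cite{BarT}). It is this theorem that we will
prove. The fixed-frequency results of \cite{Bar}, which require additional
conditions of weak dependence, will not be discussed.

The proof in \cite{Bar} first fixes the frequency and works under the conditional
measures given the past. It transfers martingales to these measures, applies the
martingale central limit theorem and invariance principle away from the point
spectrum, and returns to the product space by a disintegration argument. A
martingale approximation in maximal norm, the Dunford--Schwartz ergodic theorem and
a superadditive ergodic theorem complete the argument.

We will fix the \emph{trajectory} instead, and none of these steps will be needed.
A statement about almost every trajectory passes at once to almost every
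conditional measure. For a fixed trajectory, Parseval's identity reduces the
finite-dimensional distributions to the case of bounded martingale differences,
where they can be computed directly. Tightness then follows from their convergence
by the Carleson--Hunt inequality. This inequality is the one deep tool that we
retain from \cite{PW} and \cite{Bar}, and a tool of its kind is unavoidable
(Remark~\ref{remcar}).

The idea of fixing the coefficients goes back to Salem and Zygmund (\cite{SZ},
Theorem~3.1.1), who obtained a central limit theorem for independent random signs.
Section~\ref{secmar} adapts their method, with the product $\prod(1+ix_k)$ used for
martingales as in McLeish \cite{McL}. Their theorem was extended to other
independent coefficients in \cite{AP} and to stationary Gaussian coefficients in
\cite{APP}; the functional limits in those papers are in the frequency variable
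rather than in time. Our approximation lemma is a form of Gordin's \cite{Gor}, and
maximal Fourier sums were already used for annealed tightness in \cite{PW}.

Section~\ref{secset} describes the setting and Section~\ref{secres} states the
results. Section~\ref{secmar} treats bounded martingale differences and
Section~\ref{secpro} completes the proof. The appendix states the three classical
theorems that we quote and derives Carleson's theorem from Barrera's.

\smallskip
\noindent\textit{Notation.} We write $\lambda$ for the uniform probability measure
on $[0,2\pi)$, $\|\cdot\|_{\lambda,p}$ for the norm of $L^p_\lambda$, and
$\|\cdot\|$ for the norm of $L^2_\PP$. Random variables are complex-valued. For
$f\in L^1_\lambda$ we put
\[
f^*(\theta):=\sup_{N\ge0}\Big|\sum_{|k|\le N}\hat f(k)e^{ik\theta}\Big|.
\]

\section{General setting}\label{secset}

\subsection{Assumptions}

Let $T$ be an invertible, bimeasurable, ergodic measure-preserving transformation
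of a probability space $(\Omega,\F,\PP)$. For a random variable $Y$ we write
$Y_k:=T^kY:=Y\circ T^k$. Let $\F_0\subset\F$ be a sigma algebra with
$\F_0\subset T^{-1}\F_0$, and put
\[
\F_k:=T^{-k}\F_0,\qquad \F_{-\infty}:=\bigcap_k\F_k,\qquad
E_k:=E[\,\cdot\,|\F_k],\qquad \mathcal P_k:=E_k-E_{k-1}.
\]
Then $T^jE_k=E_{k+j}T^j$. As in \cite{Bar}, we suppose that $E_0$ is given by
probability measures $\PP_\omega$: for every integrable $Y$,
$E_0Y(\omega)=\int Y\,d\PP_\omega$ for $\PP$-a.e.\ $\omega$.

A variable $X\in L^2_\PP(\F_0)$ is \emph{regular} if $E_{-\infty}X=0$ or,
equivalently, if $\|E_{-r}X\|\to0$ as $r\to\infty$. For any $X\in L^2_\PP(\F_0)$
define
\[
S_n(\theta):=\sum_{k=0}^{n-1}X_ke^{ik\theta},\qquad
U_n(t):=\frac{S_{\lfloor nt\rfloor}}{\sqrt n},\qquad
W_n(t):=\frac{S_{\lfloor nt\rfloor}-E_0S_{\lfloor nt\rfloor}}{\sqrt n},
\]
where $E_0S_n(\theta):=\sum_{k=0}^{n-1}(E_0X_k)e^{ik\theta}$. We add a superscript,
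as in $U_n^X$, when the variable has to be specified. Both $U_n$ and $W_n$ are
measurable functions of $(\theta,\omega)$ with values in $\DD$, the space of cadlag
functions with the Skorohod topology on real and imaginary parts.

Parseval's identity and Birkhoff's theorem show that, $\PP$-a.s., for all
$0\le s\le t$,
\begin{equation}\label{par}
\|U_n(t)-U_n(s)\|_{\lambda,2}^2
=\frac1n\sum_{\lfloor ns\rfloor\le k<\lfloor nt\rfloor}|X_k|^2
\longrightarrow(t-s)\|X\|^2 .
\end{equation}

\subsection{The limit process}

Let $d_j:=\mathcal P_0X_j$. Since $T^{-j}d_j=\mathcal P_{-j}X$, we have the
orthogonal expansion
\begin{equation}\label{exp}
X-E_{-\infty}X=\sum_{j\ge0}T^{-j}d_j .
\end{equation}
Thus $\sum_j\|d_j\|^2<\infty$, and we may define
\[
D^X(\theta):=\sum_{j\ge0}d_je^{ij\theta}\quad\text{in }L^2_{\lambda\times\PP},
\qquad \sigma_X(\theta):=\|D^X(\theta)\| .
\]
(In \cite{Bar} the same series is summed in $L^2_\PP$ for $\lambda$-a.e.\ $\theta$.
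Passing to a subsequence of partial sums shows that the two sums agree a.e.) By
\eqref{exp}, the map $X\mapsto D^X$ is a linear isometry on the regular variables.
Hence, for regular $X$ and $Y$,
\begin{equation}\label{sig}
\|\sigma_X\|_{\lambda,2}=\|X\|,\qquad
\|\sigma_X-\sigma_Y\|_{\lambda,2}\le\|X-Y\| .
\end{equation}
Let $B_1,B_2$ be independent standard Brownian motions on a probability space
$(\Omega',\F',\PP')$. The limit process is
\[
B(t):=\sigma_X(\theta)\,\frac{B_1(t)+iB_2(t)}{\sqrt2},
\qquad\text{considered under }\lambda\times\PP' .
\]

\section{Results and comments}\label{secres}

\subsection{An approximation lemma}

Call $Y$ \emph{elementary} if $Y=\sum_{j=0}^rT^{-j}d_j$, where the $d_j$ are bounded
and $\F_0$-measurable, with $E_{-1}d_j=0$. Such a $Y$ is bounded and regular, and
$D^Y(\theta)=\sum_{j=0}^rd_je^{ij\theta}$.

\begin{lemma}\label{lemapp}
Every regular variable is a limit in $L^2_\PP$ of elementary ones. If $Y$ is
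elementary then, uniformly in $n$, $\theta$ and $\omega$,
\[
S_n^Y(\theta)=\sum_{k=1}^ne^{ik\theta}T^kD^Y(\theta)+O(1).
\]
\end{lemma}

\begin{proof}
Keep finitely many terms of \eqref{exp}, and replace each $d_j$ by
$\mathcal P_0(d_jI_{[|d_j|\le M]})$, which tends to $d_j$ in $L^2_\PP$ as
$M\to\infty$. This gives the first claim. For the second, write
$S_n^Y(\theta)=\sum_{j=0}^r\sum_{k=-j}^{n-1-j}e^{i(k+j)\theta}T^kd_j$. Moving the
inner range to $1\le k\le n$ changes at most $2(j+1)$ bounded terms.
\end{proof}

\subsection{Main results}

\begin{thm}[Barrera \cite{Bar}]\label{thmque}
Let $X\in L^2_\PP(\F_0)$. There is a set $\Omega_0$ with $\PP\Omega_0=1$ such that,
for every $\omega_0\in\Omega_0$, $W_n$ converges in distribution to $B$ in $\DD$
under $\lambda\times\PP_{\omega_0}$. If $X$ is regular, the same holds for $U_n$.
\end{thm}

We obtain it from the following stronger statement.

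\begin{thm}\label{thmpat}
Let $X\in L^2_\PP(\F_0)$. There is a set $\Omega_1\in\F$ with $\PP\Omega_1=1$ such
that, for every $\omega\in\Omega_1$, $\theta\mapsto W_n(\theta,\omega)$ converges in
distribution to $B$ in $\DD$ under $\lambda$. If $X$ is regular, the same holds for
$U_n$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmque} from Theorem~\ref{thmpat}]
Since $\int\PP_{\omega_0}(\Omega_1)\,d\PP(\omega_0)=1$, we have
$\PP_{\omega_0}(\Omega_1)=1$ for $\PP$-a.e.\ $\omega_0$. For such $\omega_0$ and
every bounded continuous $F:\DD\to\mathbb R$, bounded convergence gives
\[
\int\!\!\int F(W_n(\theta,\omega))\,d\lambda(\theta)\,d\PP_{\omega_0}(\omega)
\longrightarrow EF(B).
\]
The argument for $U_n$ is identical.
\end{proof}

\begin{remark}\label{remcar}
The Carleson--Hunt inequality enters only in Steps 2 and 3 of
Section~\ref{secpro}. We use the exponents $2$ and $4$, whereas \cite{Bar} uses the
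exponent $2$. By Proposition~\ref{procar}, every proof of Theorem~\ref{thmque}
yields Carleson's theorem, so it must either quote a result of that strength or
reprove one.
\end{remark}

\section{Martingale case}\label{secmar}

Let $Y$ be elementary, and write $D(\theta)=\sum_{j=0}^rd_je^{ij\theta}$ for
$D^Y(\theta)$ and $\sigma$ for $\sigma_Y$. Let $u:(0,\infty)\to\CC$ be a step
function with bounded support, and put
\begin{equation}\label{defxi}
c:=\frac14\int_0^\infty|u(t)|^2\,dt,\qquad
\xi_k(\theta):=\frac1{\sqrt n}\re\big(u(k/n)\,e^{ik\theta}\,T^kD(\theta)\big)
\quad(k\ge1).
\end{equation}
The dependence of $\xi_k$ on $n$ is left implicit. In this section the constants in
$O(\cdot)$ depend only on $u$ and $d_0,\dots,d_r$.

\begin{prop}\label{promar}
$\PP$-a.s., as $n\to\infty$ along the cubes $1,8,27,\dots$,
\[
\int e^{i\sum_k\xi_k}\,d\lambda\longrightarrow\int e^{-c\sigma^2}\,d\lambda .
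\]
\end{prop}

\begin{proof}
For a finite real sequence $x=(x_k)$ let
\[
G(x):=\exp\Big(i\sum_kx_k+\frac12\sum_kx_k^2\Big).
\]
Suppose that $x$ consists of $O(n)$ martingale differences, each of size
$O(n^{-1/2})$. Then $G(x)=O(1)$, and the expansion
$\log(1+iy)=iy+y^2/2+O(|y|^3)$ gives $G(x)=\prod_k(1+ix_k)+O(n^{-1/2})$. The product
has expectation one, so
\begin{equation}\label{mean}
EG(x)=1+O(n^{-1/2}).
\end{equation}
This applies to $\xi(\theta)$ and to $\xi(\theta)-\xi(\varphi)$, for all
$\theta,\varphi$. Moreover,
\[
G(\xi(\theta))\,\overline{G(\xi(\varphi))}
=G\big(\xi(\theta)-\xi(\varphi)\big)\,e^{R(\theta,\varphi)},\qquad
R(\theta,\varphi):=\sum_k\xi_k(\theta)\xi_k(\varphi)=O(1).
\]
Since $e^R=1+O(|R|)$, it follows from \eqref{mean} that
\begin{equation}\label{cov}
E\Big[\big(G(\xi(\theta))-1\big)\overline{\big(G(\xi(\varphi))-1\big)}\Big]
=O\big(n^{-1/2}+E|R(\theta,\varphi)|\big).
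\end{equation}
The frequencies of the trigonometric polynomial $\xi_k$ lie in $\pm[k,k+r]$, so
$\int\xi_k\xi_l\,d\lambda=0$ when $|k-l|>r$. Therefore
\[
\iint R^2\,d\lambda\,d\lambda=\sum_{k,l}\Big(\int\xi_k\xi_l\,d\lambda\Big)^2=O(1/n),
\]
and $\iint|R|\,d\lambda\,d\lambda=O(n^{-1/2})$. Integrating \eqref{cov} against
$e^{-c\sigma^2(\theta)}e^{-c\sigma^2(\varphi)}$, we get
\[
E\Big|\int\big(G(\xi)-1\big)e^{-c\sigma^2}d\lambda\Big|^2=O(n^{-1/2}).
\]
This is summable along the cubes. Hence, along the cubes,
\begin{equation}\label{limG}
\int G(\xi)\,e^{-c\sigma^2}d\lambda\longrightarrow\int e^{-c\sigma^2}d\lambda,
\qquad\PP\text{-a.s.}
\end{equation}

The integrand on the left of \eqref{limG} differs from $e^{i\sum_k\xi_k}$ by
$O(|\frac12\sum_k\xi_k^2-c\sigma^2|)$. It remains to see that, $\PP$-a.s., this
tends to zero in $L^2_\lambda$. From $2(\re z)^2=|z|^2+\re(z^2)$ we obtain
\[
\frac12\sum_k\xi_k^2(\theta)
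=\frac1{4n}\sum_k|u(k/n)|^2\,T^k|D(\theta)|^2
+\re\sum_{j,l=0}^r\frac{e^{i(j+l)\theta}}{4n}\sum_ku(k/n)^2\,T^k(d_jd_l)\,e^{2ik\theta}.
\]
Apply Birkhoff's theorem to the finitely many variables $d_j\overline{d_l}$, on each
interval where $u$ is constant. It shows that, $\PP$-a.s., the first term tends to
$c\sigma^2(\theta)$ uniformly in $\theta$. The second term has norm $O(n^{-1/2})$ in
$L^2_\lambda$, by Parseval's identity.
\end{proof}

\section{Proof of Theorem \protect\ref{thmpat}}\label{secpro}

Subtracting $E_{-\infty}X$ from $X$ changes neither $X_k-E_0X_k$ nor
$\mathcal P_0X_k$, and hence neither $W_n$ nor $B$. We may therefore assume that $X$
is regular. Steps 1 and 2 verify, for $\PP$-a.e.\ $\omega$, the two hypotheses of
Theorem~\ref{thmcri} for $U_n(\cdot,\omega)$, which proves the claim for $U_n$.
Step 3 passes to $W_n$.

\medskip
\noindent\textit{Step 1: finite-dimensional distributions.}
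Fix rational $t_1,\dots,t_q\ge0$ and $z_1,\dots,z_q\in\CC$. Let
$u:=\sum_az_aI_{(0,t_a]}$, let $c$ be as in \eqref{defxi}, and put
\[
\psi_n(X):=\int\exp\Big(i\re\sum_az_aU_n^X(t_a)\Big)d\lambda,\qquad
\psi(X):=\int e^{-c\sigma_X^2}\,d\lambda .
\]
Given $\theta$, the variable $\re\sum_az_aB(t_a)$ is centered normal with variance
$2c\sigma_X^2(\theta)$. So $\psi_n(X)$ and $\psi(X)$, as functions of $(z_a)_a$, are
the characteristic functions of $(U_n(t_a))_a$ under $\lambda$ and of $(B(t_a))_a$.

Let $Y$ be elementary. By Lemma~\ref{lemapp},
$\re\sum_az_aU_n^Y(t_a)=\sum_k\xi_k+O(n^{-1/2})$, so Proposition~\ref{promar} gives
$\psi_n(Y)\to\psi(Y)$ along the cubes, $\PP$-a.s. If $N$ is the largest cube not
exceeding $n$, then $N/n\to1$ and, by Parseval's identity,
\[
\|U_n^Y(t)-U_N^Y(t)\|_{\lambda,2}\le\sup|Y|\,
\bigg(\sqrt{\frac{(n-N)t+1}{n}}+\Big(1-\sqrt{\frac Nn}\Big)\sqrt t\bigg)
\longrightarrow0 .
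\]
Since $y\mapsto e^{iy}$ is $1$-Lipschitz, $\psi_n(Y)\to\psi(Y)$ along all integers,
$\PP$-a.s.

Now use \eqref{par} for $X-Y$, the inequality in \eqref{sig}, and the fact that
$y\mapsto e^{-cy^2}$ is $\sqrt{2c}$-Lipschitz. They give
\[
\limsup_n|\psi_n(X)-\psi(X)|\le
\Big(\sum_a|z_a|\sqrt{t_a}+\sqrt{2c}\Big)\|X-Y\|,\qquad\PP\text{-a.s.}
\]
Letting $Y\to X$ along a sequence, we conclude that $\psi_n(X)\to\psi(X)$,
$\PP$-a.s.

Outside a single null set, \eqref{par} holds and this convergence holds for all $q$,
all rational $t_a$ and all $z_a\in\mathbb Q+i\mathbb Q$. It then extends to all
$z_a\in\CC$, because \eqref{par} makes the characteristic functions equicontinuous.
Thus the finite-dimensional distributions of $U_n(\cdot,\omega)$ at rational times
converge to those of $B$.

\medskip
\noindent\textit{Step 2: tightness.}
Let $\Phi(z):=\min(|z|^2,|z|^4)$ and $\epsilon>0$. Given $f\in L^2_\lambda$, write
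$f=g+h$ with $g:=fI_{[|f|\le1]}$. Then $f^*\le g^*+h^*$ and $|g|^4+|h|^2=\Phi(f)$.
By Markov's inequality and Theorem~\ref{thmhun},
\begin{equation}\label{weak}
\lambda[f^*>\epsilon]\le
\Big(\frac{2C_4}{\epsilon}\Big)^4\!\int|g|^4d\lambda+
\Big(\frac{2C_2}{\epsilon}\Big)^2\!\int|h|^2d\lambda
\le K_\epsilon\int\Phi(f)\,d\lambda ,
\end{equation}
where $K_\epsilon$ depends only on $\epsilon$.

Fix $\omega$ outside the null set of Step 1, and let $1/\delta$ be a positive
integer. For $j\ge0$, the increment $f_{n,j}:=U_n((j+1)\delta)-U_n(j\delta)$ is a
trigonometric polynomial in $\theta$, and
\[
f_{n,j}^*=\sup_{j\delta\le t\le(j+1)\delta}|U_n(t)-U_n(j\delta)| .
\]
By Step 1, $f_{n,j}$ converges in distribution to $\sqrt\delta B(1)$. By \eqref{par}
and \eqref{sig}, its second moment converges to
$\delta\|X\|^2=E|\sqrt\delta B(1)|^2$. As $|z|^2-\Phi(z)$ is bounded and continuous,
it follows that
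\[
\int\Phi(f_{n,j})\,d\lambda\longrightarrow E\,\Phi\big(\sqrt\delta B(1)\big).
\]
For an integer $m\ge1$, the modulus of continuity in Theorem~\ref{thmcri} satisfies
$w_m(U_n,\delta)\le3\max_{0\le j<m/\delta}f_{n,j}^*$. Hence \eqref{weak} yields
\[
\limsup_n\lambda[w_m(U_n,\delta)>3\epsilon]
\le\frac{mK_\epsilon}{\delta}\,E\,\Phi\big(\sqrt\delta B(1)\big)
=mK_\epsilon\,E\min\big(|B(1)|^2,\delta|B(1)|^4\big).
\]
The right side tends to zero with $\delta$, by dominated convergence.

\medskip
\noindent\textit{Step 3: the centering.}
Since $\sup_{t\le m}|U_n(t)-W_n(t)|=n^{-1/2}(E_0S^X_{mn})^*$ for every integer
$m\ge1$, it suffices to prove that
\begin{equation}\label{cen}
n^{-1/2}\|(E_0S_n^X)^*\|_{\lambda,1}\longrightarrow0,\qquad\PP\text{-a.s.}
\end{equation}
Fix $r\ge1$ and let $V:=E_{-r}X$. For $k\ge r$ we have
$E_0V_k=E_0E_{k-r}X_k=E_0X_k$. So, $\PP$-a.s., $(E_0S_n^X)^*-(E_0S_n^V)^*$ is bounded
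in $n$ and $\theta$. Next, $(E_0S^V_n)^*\le\int(S^V_n)^*\,d\PP_\omega$, so Tonelli's
theorem and Theorem~\ref{thmhun} give
\[
n^{-1/2}\|(E_0S_n^V)^*\|_{\lambda,1}\le C_2\,E_0A_n,\qquad
A_n:=\Big(\frac1n\sum_{k=0}^{n-1}|V_k|^2\Big)^{1/2}.
\]
By Theorem~\ref{thmbir}, $A_n\to\|V\|$, $\PP$-a.s., and
$\PP[\sup_nA_n>y]\le\|V\|^2/y^2$. In particular $\sup_nA_n$ is integrable, and
conditional dominated convergence gives $E_0A_n\to\|V\|$, $\PP$-a.s. The upper limit
in \eqref{cen} is therefore at most $C_2\|E_{-r}X\|$, which tends to zero as
$r\to\infty$ by regularity. \qed

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{lemma}{0}

We first state the classical results used above.

\begin{thmapp}[Birkhoff's theorem and its maximal inequality; \cite{Kre}, Chapter 1]
\label{thmbir}
If $Z\in L^1_\PP$, the averages $\frac1n\sum_{k=0}^{n-1}T^kZ$ converge $\PP$-a.s.\ to
$EZ$, and for every $y>0$
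\[
\PP\Big[\sup_n\frac1n\sum_{k=0}^{n-1}T^k|Z|>y\Big]\le\frac{E|Z|}{y}.
\]
\end{thmapp}

\begin{thmapp}[Carleson \cite{Car}, Hunt \cite{Hun}]\label{thmhun}
For every $1<p<\infty$ there is a constant $C_p$ such that
$\|f^*\|_{\lambda,p}\le C_p\|f\|_{\lambda,p}$ for all $f\in L^p_\lambda$.
\end{thmapp}

\begin{thmapp}\label{thmcri}
Let $Z_n$ be random elements of $\DD$ with $Z_n(0)=0$, let $Z$ be a continuous
process, and put
\[
w_m(x,\delta):=\sup\{|x(t)-x(s)|:\ s,t\in[0,m],\ |t-s|\le\delta\}.
\]
Then $Z_n$ converges in distribution to $Z$ provided that
\begin{enumerate}
\item the finite-dimensional distributions of $Z_n$ at rational times converge to
those of $Z$, and
\item $\inf_{\delta>0}\limsup_nP[w_m(Z_n,\delta)>\epsilon]=0$ for every integer
$m\ge1$ and every $\epsilon>0$.
\end{enumerate}
\end{thmapp}

Indeed, by the second condition $(Z_n)_n$ is tight and its limit points have
continuous paths (\cite{JS}, Proposition~VI.3.26). The first condition identifies
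them.

We end with the converse announced in Remark~\ref{remcar}. It plays no part in the
proofs above, and it follows the pattern of Banach's continuity principle.

\begin{prop}\label{procar}
Theorem~\ref{thmque} implies Carleson's theorem, namely that
$\sum_{j\ge0}a_je^{ij\theta}$ converges $\lambda$-a.e.\ whenever
$\sum_j|a_j|^2<\infty$.
\end{prop}

\begin{proof}
Let $T$ be the shift on $[0,1]^{\mathbb Z}$ with the product Lebesgue measure, and
let $\F_0$ be generated by the coordinates of index at most $0$. Put
$\mu:=\lambda\times\PP$, and for $X$ in the Hilbert space $H$ of regular variables
let $M_n(X):=n^{-1/2}(S_n^X)^*$. By Theorem~\ref{thmque}, integrated in $\omega_0$,
each sequence $(M_n(X))_n$ is tight under $\mu$. Given $\epsilon>0$, the closed sets
$\{X:\sup_n\mu[M_n(X)>m]\le\epsilon\}$, $m=1,2,\dots$, therefore cover $H$. By
Baire's theorem one of them contains a ball. Since $M_n$ is sublinear, there is $K$
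such that
\[
\mu[M_n(X)>K]\le2\epsilon\qquad\text{for all $n$ and all $X\in H$ with $\|X\|\le1$}.
\]

Let $f=\sum_{j=0}^rb_je^{ij\theta}$ with $\|f\|_{\lambda,2}=1$, and let $n>r$. Let
$\eta$ be a function of the coordinate of index $0$ which takes each of the values
$\pm\sqrt n$ with probability $1/(2n)$ and vanishes otherwise. Then
$X:=\sum_{j=0}^rb_j\eta_{-j}$ is regular and $\|X\|=1$. Consider the event that
exactly one of $\eta_{-r},\dots,\eta_{n-1}$ is nonzero and that its index $l$ lies
in $[0,n-1-r]$. Its probability tends to $1/e$ as $n\to\infty$. On this event
$S_n^X=\pm\sqrt n\,e^{il\theta}f$, and so $M_n(X)=f^*$. Hence
$\lambda[f^*>K]\le2e\epsilon$.

Applying this to the normalized blocks $\sum_{j=m}^ra_je^{ij\theta}$ and letting
$r\to\infty$, we get, for every $m$,
\[
\lambda\bigg[\sup_{k\ge m}\Big|\sum_{j=m}^ka_je^{ij\theta}\Big|
>K\Big(\sum_{j\ge m}|a_j|^2\Big)^{1/2}\bigg]\le2e\epsilon .
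\]
Every point of divergence of the series belongs to these sets for all large $m$.
The set of such points thus has measure at most $2e\epsilon$, and $\epsilon$ is
arbitrary.
\end{proof}

\end{document}
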